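\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\re}{\sim_R}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{quest}{Question}

\begin{document}

\title{Ramsey equivalence of $K_n$ and $K_n+sK_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, if $n-t\geq 1$ is fixed and $n$ is large, then $K_n$ and $K_n+sK_t$ are Ramsey equivalent if and only if $st<R(n,n-t+1)$. More generally, we determine which disjoint unions of cliques of such orders are Ramsey equivalent to $K_n$. The same threshold is asymptotically correct whenever $n-t\leq n^{1/2-\eps}$. The case $t=n-1$ is a theorem of Bloom and Liebenau; for smaller $t$ the threshold was known only up to a factor of two, and Fox, Grinshpun, Liebenau, Person, and Szab\'o asked for its value.
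\end{abstract}
\maketitle

We write $G\to H$, and call $G$ Ramsey for $H$, when no red-blue colouring of the edges of $G$ avoids a monochromatic copy of $H$. Following Szab\'o, Zumstein, and Z\"urcher \cite{SZZ}, two graphs $H_1$ and $H_2$ are called Ramsey equivalent, written $H_1\re H_2$, when exactly the same graphs are Ramsey for them.

Even the equivalence class of a clique is not understood. Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{FGLPS} proved that every graph Ramsey equivalent to $K_n$ is the disjoint union of $K_n$ and a graph of smaller clique number. They posed the problem of determining $f(n,t)$, the largest $s$ for which $K_n\re K_n+sK_t$.\footnote{A sum of graphs always means their vertex-disjoint union, and $sK_t$ is the sum of $s$ copies of $K_t$.}

The known bounds involve the Ramsey number $R(n,k)$, the least $N$ such that every colouring of $K_N$ has a blue $K_n$ or a red $K_k$. It was shown in \cite{SZZ} that, for $2\leq t\leq n-2$, we have $K_n\re K_n+sK_t$ whenever
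\[st<\tfrac12R(n,n-t+1)-(n-t).\]
Clemens, Liebenau, and Reding \cite{CLR} extended this to more colours. In the other direction, it was shown in \cite{FGLPS} that, for $3\leq t<n$, equivalence fails once $st\geq R(n,n-t+1)$. Bloom and Liebenau \cite{BL} proved that $K_n\re K_n+K_{n-1}$ for $n\geq 4$, so the upper bound is the truth when $t=n-1$. For $3\leq t\leq n-2$ a gap of a factor of about two has remained.

In this paper we close the gap when $t$ is near $n$. We also allow cliques of different orders, and so consider graphs
\begin{equation}\label{eq:H}
H=K_n+K_{t_1}+\dots+K_{t_s},\qquad n>t_1\geq\dots\geq t_s.
\end{equation}

\begin{theorem}\label{thm:exact}
Fix $a\geq 1$ and let $n$ be sufficiently large. If $H$ is as in \eqref{eq:H} with $t_s\geq n-a$, then $K_n\re H$ if and only if
\begin{equation}\label{eq:cond}
t_1+\dots+t_i<R(n,n-t_i+1)\qquad\text{for all }1\leq i\leq s.
\end{equation}
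In particular, for $n-a\leq t<n$,
\begin{equation}\label{eq:formula}
f(n,t)=\left\lfloor\frac{R(n,n-t+1)-1}{t}\right\rfloor.
\end{equation}
\end{theorem}

For example, when $n$ is large, $K_n\re K_n+K_{n-1}+sK_{n-2}$ precisely when $s(n-2)\leq R(n,3)-n$. Since $R(n,3)$ has order $n^2/\log n$ \cite{Kim}, the number of copies of $K_{n-2}$ that can be added to the graph of Bloom and Liebenau has order $n/\log n$. We deduce Theorem~\ref{thm:exact} from a result in which $n-t_s$ may grow with $n$.

\begin{theorem}\label{thm:main}
Fix $0<\eps<1/2$ and $C\geq 2$, and let $n$ be sufficiently large. If $H$ is as in \eqref{eq:H} with $t_s\geq n-n^{1/2-\eps}$, and
\[t_1+\dots+t_i<(1-n^{-C})R(n,n-t_i+1)\qquad\text{for all }1\leq i\leq s,\]
then $K_n\re H$. In particular, for $n-n^{1/2-\eps}\leq t<n$,
\[(1-n^{-C})\frac{R(n,n-t+1)}{t}-1\leq f(n,t)\leq\frac{R(n,n-t+1)-1}{t}.\]
\end{theorem}

If $H$ is sought in one colour only, as in the asymmetric Ramsey equivalence studied in \cite{BCGR}, then we can give the exact answer in a much longer range.

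\begin{theorem}\label{thm:asym}
Let $n\geq 4$ and let $H$ be as in \eqref{eq:H} with $t_s>n/2$. Then \eqref{eq:cond} holds if and only if every colouring of every graph $G$ with $G\to K_n$ contains a red $H$ or a blue $K_n$.
\end{theorem}

As in \cite{SZZ} and \cite{BL}, we start from a colouring without a monochromatic $H$ and recolour it to remove every monochromatic $K_n$. In each colour, a set of controlled size meets all the large cliques. The argument of \cite{SZZ} fits both of these sets into one extremal Ramsey colouring, which is where the factor of two is lost. We give each set its own Ramsey colouring, and then have to colour the edges between the two. This is possible because extremal Ramsey colourings far from the diagonal are sparse in one colour, a fact we derive from the recent lower bounds of Brada\v{c} \cite{Br}. A separate exchange argument saves the last $n-t$ vertices in each set, which is needed for an exact result.

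We do not prove \eqref{eq:formula} for all $t$. For small $t$ there is a second obstruction, and when $t=2$ we show that the two obstructions together determine the answer. The bounds previously known in this case differ by a factor of up to about four \cite{FGLPS}.

\begin{theorem}\label{thm:two}
For every $n\geq 5$,
\[\abs{f(n,2)-\min\left\{\frac{R(n,n-1)}{2},\frac{R(n,n)}{3}\right\}}\leq n+1.\]
\end{theorem}

\medskip
\noindent
{\bf Notation.} Graphs are finite and simple, and a colouring is a red-blue colouring of edges. We use the same letter for a graph and its vertex set, and identify a clique with its vertex set. Sets of at most one vertex count as cliques of both colours.

\medskip
\noindent
{\bf Structure of the paper.} Section~\ref{sec-stability} contains the recolouring lemma that deals with a single colour, and the proof of Theorem~\ref{thm:asym}. In Section~\ref{sec-proof} we combine two such recolourings to prove Theorems~\ref{thm:exact} and~\ref{thm:main}. Theorem~\ref{thm:two} is proved in Section~\ref{sec-matching}. We end with a discussion of the remaining values of $t$.

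\section{Ramsey stability}\label{sec-stability}

We first show that, if a colouring has no red $H$, then all red copies of $K_n$ can be destroyed by a local change which does almost nothing to the blue cliques. Throughout this section $n\geq 4$, and $H$ is as in \eqref{eq:H} with $t_s>n/2$.

For $1\leq a<n$, an \emph{$a$-template} is a coloured complete graph with no blue $K_n$ whose largest red clique has exactly $a$ vertices. Any coloured complete graph on at least $a$ vertices with no blue $K_n$ and no red $K_{a+1}$ can be made into an $a$-template: turn blue edges red, one at a time, until there is a red $K_a$. In particular, there is an $a$-template on $R(n,a+1)-1$ vertices.

We say that a sequence $X_1,\dots,X_{n-t_s}$, where $X_a$ is an $a$-template, \emph{accommodates} $H$ if
\[\abs{X_1}\geq n-1,\qquad \abs{X_a}\geq\abs{X_{a-1}}+n\quad\text{for }2\leq a\leq n-t_s,\]
and
\[t_1+\dots+t_i\leq\abs{X_{n-t_i}}\quad\text{for }1\leq i\leq s.\]

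\begin{lemma}\label{lem:stability}
Suppose that $X_1,\dots,X_{n-t_s}$ accommodates $H$, and that $G$ is coloured with a red $K_n$ but no red $H$. Then there are $a\leq n-t_s$, a set $Z\se G$, and a recolouring of the edges meeting $Z$, after which the following hold.
\begin{enumerate}
\item[(i)] The set $Z$ can be identified with a subset of $X_a$ so that every edge of $G$ inside $Z$ has the same colour as in $X_a$.
\item[(ii)] There is no red $K_n$.
\item[(iii)] Every blue clique meeting $Z$ has at most $n-1$ vertices, at most one of which lies outside $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\geq 1$ be least such that there is no red $K_n+K_{t_1}+\dots+K_{t_i}$. Put $t=t_i$, $a=n-t$ and $X=X_a$, and note that $a+1\leq t$. Let $A$ be the vertex set of a red $K_n+K_{t_1}+\dots+K_{t_{i-1}}$, and let $W=G\sm A$. There is no red $K_t$ in $W$.

We begin with a degenerate case, using a recolouring from the proof of \cite[Lemma~2]{BL}. Suppose that $i=a=1$ and that $A$ is the only red $K_n$. Choose distinct $u,v\in A$ and let $Z=A\sm\{u,v\}$. Colour every edge of $A$ except $uv$ blue, and every edge between $Z$ and $W$ red. All edges of $X_1$ are blue, so (i) holds. A red $K_n$ would have to meet $Z$, and would then have $n-1=t$ vertices in $W$, so (ii) holds. A blue clique meeting $Z$ lies in $A$ and misses $u$ or $v$, so (iii) holds.

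In all other cases we claim that there are pairwise disjoint sets $Z$, $U$ and $F$, where $U$ and $F$ are (possibly empty) red cliques, $\abs{Z}\leq\abs{X}$ and $\abs{U}\leq a$, such that
\begin{equation}\label{eq:star}
\text{every red $K_t$ in $G\sm Z$ meets both $U$ and $F$.}
\end{equation}

Suppose first that $i=a=1$, so that there is a red $K_n$ on some set $A'\neq A$. Choose $u\in A'\sm A$, and let $Z=A'\sm\{u\}$, $U=\{u\}$ and $F=A\sm A'$. Every red $K_{n-1}$ meets both $A'$ and $A$, which gives \eqref{eq:star}.

If $i=1$ and $a\geq 2$, then $\abs{A}=n\leq\abs{X}$. If $i\geq 2$ and $t_{i-1}>t$, then $\abs{A}\leq n+\abs{X_{n-t_{i-1}}}\leq\abs{X}$. In both cases we take $Z=A$ and $U=F=\emptyset$.

The remaining case is that $i\geq 2$ and $t_{i-1}=t$. Here $\abs{A}-a=t_1+\dots+t_i\leq\abs{X}$, so it is enough to save $a$ vertices of $A$. Let $T=\{v_1,\dots,v_t\}$ be the last of the cliques making up $A$. By the choice of $i$, the set $W\cup T$ does not contain two disjoint red copies of $K_t$. Let $j\geq 1$ be least such that $W\cup\{v_1,\dots,v_j\}$ contains a red $K_t$, say $T'$; then $v_j\in T'$. If $j>a$, take $Z=A\sm\{v_1,\dots,v_a\}$ and $U=F=\emptyset$. If $j\leq a$, take
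\[U=\{v_{j+1},\dots,v_{a+1}\},\qquad F=T'\sm\{v_j\},\qquad Z=A\sm\big(\{v_1,\dots,v_{j-1}\}\cup U\big).\]
Then $\abs{Z}=\abs{A}-a$. A red $K_t$ in $G\sm Z$ meets $U$ by the minimality of $j$. It lies in $W\cup T$, so it also meets $T'$, and as $v_j\in Z$ it meets $F$. This proves the claim.

Now identify $Z$ with any subset of $X$ of the right size. Let $P$ be a red $K_a$ in $X$, and fix an injection $\phi\colon U\to P$. Colour the edges inside $Z$ as in $X$, and colour each edge $zw$ with $z\in Z$ and $w\notin Z$ as follows.
\begin{itemize}
\item If $w\in U$, then $zw$ is red when $z=\phi(w)$ or $z\phi(w)$ is red in $X$, and is blue otherwise.
\item If $w\in F$, then $zw$ is blue when $z\in P$, and is red otherwise.
\item If $w\notin U\cup F$, then $zw$ is red.
\end{itemize}
Property (i) is immediate.

For (ii), let $Q$ be a red clique. We have $\abs{Q\cap Z}\leq a$, so we may assume that $\abs{Q\sm Z}\geq t$. By \eqref{eq:star}, $Q$ meets $F$, and therefore $Q\cap Z$ is disjoint from $P$. It follows that $Q\cap Z$ and $\phi(Q\cap U)$ are disjoint sets whose union is a red clique in $X$. Hence $\abs{Q\cap(Z\cup U)}\leq a$. By \eqref{eq:star} again, $\abs{Q\sm(Z\cup U)}\leq t-1$, and so $\abs{Q}\leq n-1$.

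For (iii), let $Q$ be a blue clique meeting $Z$. Then $Q\sm Z\se U\cup F$, and $Q$ has at most one vertex in each of the red cliques $U$ and $F$. If $Q$ meets $U$ then $Q\cap Z$ avoids $P$, while if $Q$ meets $F$ then $Q\cap Z\se P$. Thus $\abs{Q\sm Z}\leq 1$. If $Q$ meets $F$, then $\abs{Q}=2$, since $P$ is a red clique. If $Q$ contains some $u\in U$, then replacing $u$ by $\phi(u)$ gives a blue clique of the same size in $X$. Otherwise $Q$ is itself a blue clique in $X$. In every case $\abs{Q}\leq n-1$.
\end{proof}

To apply the lemma we use the inequality
\begin{equation}\label{eq:befs}
R(n,a+1)\geq R(n,a)+2n-3\qquad(n\geq 3,\ a\geq 2)
\end{equation}
of Burr, Erd\H{o}s, Faudree, and Schelp \cite{BEFS}. The necessity of \eqref{eq:cond} comes from the following construction, which is given in the proof of the upper bound on $f(n,t)$ in \cite[Section~3]{FGLPS}.

\begin{lemma}[\cite{FGLPS}]\label{lem:fglps}
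For $n>t\geq 3$ there is a graph $G$ with $G\to K_n$ and a colouring of $G$ with no blue $K_n$, in which all red copies of $K_t$ lie inside one set of $R(n,n-t+1)+n-1$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Suppose that \eqref{eq:cond} fails for some $i$, and apply Lemma~\ref{lem:fglps} with $t=t_i\geq 3$. The graph $K_n+K_{t_1}+\dots+K_{t_i}$ has at least $n+R(n,n-t+1)$ vertices, each lying in a $K_t$. The colouring therefore has neither a red $H$ nor a blue $K_n$.

Suppose now that \eqref{eq:cond} holds, and let $X_a$ be an $a$-template on $R(n,a+1)-1$ vertices. By \eqref{eq:befs} these templates accommodate $H$. If $G\to K_n$ and some colouring of $G$ has no red $H$ and no blue $K_n$, then it has a red $K_n$. Lemma~\ref{lem:stability} now gives a colouring of $G$ with no monochromatic $K_n$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

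It remains to deal with colourings that have both a red and a blue $K_n$, and for these we apply Lemma~\ref{lem:stability} once in each colour. Given a template $Y$, let $\overline{Y}$ be a new copy of $Y$ with the colours exchanged. We say that templates $X$ and $Y$ \emph{can be glued} if all pairs between $X$ and $\overline{Y}$ can be coloured so that every monochromatic clique meeting both $X$ and $\overline{Y}$ has at most $n-2$ vertices.

\begin{lemma}\label{lem:reduction}
Let $n\geq 4$ and let $H$ be as in \eqref{eq:H} with $t_s>n/2$. If $H$ is accommodated by a sequence of templates, any two of which (not necessarily distinct) can be glued, then $K_n\re H$.
\end{lemma}

\begin{proof}
Since $K_n\se H$, we need only show that $G\to K_n$ implies $G\to H$. Suppose that $G\to K_n$ and that $c$ is a colouring of $G$ with no monochromatic $H$. If only one colour contains a $K_n$, then Lemma~\ref{lem:stability} gives a colouring with no monochromatic $K_n$, so we may assume that both do.

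Applying Lemma~\ref{lem:stability} to $c$ gives a set $Z_R$, identified with a subset of some $X_a$, and a colouring $c_R$. Applying it to $c$ with the roles of the colours exchanged gives a set $Z_B$, identified with a subset of some $\overline{X_b}$, and a colouring $c_B$. Let $Z'=Z_B\sm Z_R$. Colour the edges between $Z_R$ and $Z'$ by gluing $X_a$ and $X_b$, the edges that avoid $Z'$ according to $c_R$, and the edges that avoid $Z_R$ according to $c_B$. This is consistent, since both $c_R$ and $c_B$ agree with $c$ on edges that avoid $Z_R\cup Z_B$.

Let $Q$ be a monochromatic clique in the new colouring. If $Q$ avoids both $Z_R$ and $Z'$, then it has the same colour in $c_R$ and in $c_B$, so $\abs{Q}\leq n-1$ by (ii). If $Q$ meets $Z_R$ but not $Z'$, then $\abs{Q}\leq n-1$ by (ii) and (iii) for $c_R$. If it meets $Z'$ but not $Z_R$, we use $c_B$ in the same way.

Finally, suppose that $Q$ meets both sets, so that $\abs{Q\cap(Z_R\cup Z_B)}\leq n-2$. If $Q$ is blue, then $Q\sm Z'$ is a blue clique of $c_R$ meeting $Z_R$. If $Q$ is red, then $Q\sm Z_R$ is a red clique of $c_B$ meeting $Z_B$. Either way, (iii) shows that $Q$ has at most one vertex outside $Z_R\cup Z_B$. Thus there is no monochromatic $K_n$, contradicting $G\to K_n$.
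\end{proof}

This already recovers the theorem of Bloom and Liebenau for $n\geq 5$. Indeed, let $X_1$ be a blue $K_{n-1}$, and split each of $X_1$ and $\overline{X_1}$ into a first and a second part, both of size at least two. Colouring red between corresponding parts, and blue otherwise, glues $X_1$ to itself.

For general templates we use a tournament. Erd\H{o}s \cite{Er} proved that for every $d$ there is a finite tournament in which, for every set of at most $d$ vertices, some vertex beats every member of the set. Fix one such tournament for each $d$, on the vertex set $\{1,\dots,m\}$, where $m=m(d)$. Call a template $X$ \emph{$(k,d)$-scattered} if there are sets $D_1,\dots,D_m\se X$ such that no $X\sm D_j$ contains a blue $K_{n-k}$, and no vertex lies in more than $d$ of the $D_j$.

\begin{lemma}\label{lem:glue}
Let $a,b<k<n$. If an $a$-template $X$ and a $b$-template $Y$ are both $(k,d)$-scattered, then they can be glued.
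\end{lemma}

\begin{proof}
Let $D_1,\dots,D_m\se X$ and $D'_1,\dots,D'_m\se\overline{Y}$ be the sets given by the definition. For $x\in X$, choose a vertex $j(x)$ of the tournament that beats every $j$ with $x\in D_j$. For $y\in\overline{Y}$, choose $j(y)$ that beats every $j$ with $y\in D'_j$. Colour $xy$ red if $j(x)$ beats $j(y)$, and blue otherwise.

If $y\in D'_{j(x)}$, then $j(y)$ beats $j(x)$, so $xy$ is blue. A red clique containing some $x\in X$ therefore avoids $D'_{j(x)}$. It has at most $n-k-1$ vertices in $\overline{Y}$ and at most $a$ in $X$, and hence at most $n-2$ in all.

If $x\in D_{j(y)}$, then $j(x)$ beats $j(y)$, so $xy$ is red. A blue clique containing some $y\in\overline{Y}$ therefore avoids $D_{j(y)}$, and has at most $(n-k-1)+b\leq n-2$ vertices.
\end{proof}

Our sets $D_j$ will be unions of red neighbourhoods, so we need these to be small. We use the bound of Erd\H{o}s and Szekeres \cite{ES},
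\begin{equation}\label{eq:es}
R(n,b+1)\leq\binom{n+b-1}{b}\leq n^b,
\end{equation}
and two lower bounds due to Brada\v{c}.

\begin{lemma}[{\cite[Theorems 1.1 and 1.3]{Br}}]\label{lem:bradac}
For every $r\geq 3$ there is $c_r>0$ such that $R(n,r)\geq c_rn^{r-1}/(\log n)^{2r-4}$ for all $n\geq 2$. For every $\delta>0$ there is $L_0$ such that $R(n,r)\geq(n/r)^{(1-\delta)r}$ whenever $r\geq L_0$ and $n\geq L_0r$.
\end{lemma}

The next proof is an application of dependent random choice (see \cite{FS}). That method was applied to extremal Ramsey colourings in \cite{OAI}, to show that $R(n+1,r)/R(n,r)\to1$ for fixed $r$. We need an estimate for almost all degrees, and one that is uniform in $r$.

\begin{lemma}\label{lem:sparse}
Fix $0<\eps<1/2$ and $C>0$, and let $n$ be sufficiently large. If $1\leq a\leq n^{1/2-\eps}$ and $X$ is an $a$-template on $N=R(n,a+1)-1$ vertices, then at most $n^{-C}N$ vertices of $X$ have more than $n^{-1/2}N$ red neighbours.
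\end{lemma}

\begin{proof}
Let $p=n^{-1/2}$, and let $B$ be the set of vertices with more than $pN$ red neighbours. Put $\eta=\eps/20$ and $\delta=\eta^2$, and let $a_0\geq\max\{1,2C\}/\eta$ be a large constant depending only on $\eps$ and $C$.

If $a=1$ there are no red edges. If $2\leq a\leq a_0$, then every red neighbourhood has fewer than $R(n,a)\leq n^{a-1}$ vertices. For large $n$ this is less than $pN$, by the first part of Lemma~\ref{lem:bradac}, so $B$ is empty.

Suppose then that $a>a_0$, and let $L=n/a\geq n^{1/2+\eps}$. Since $(1/2+\eps)(1-\eps)\geq 1/2$, we have $p\geq L^{-(1-\eps)}$. The second part of Lemma~\ref{lem:bradac}, with $\delta/2$ in place of $\delta$, gives $R(n,a+1)\geq(L/2)^{(1-\delta/2)a}$. Also, \eqref{eq:es} gives $R(n,b+1)\leq(2en/b)^b\leq(2eL/\eta)^b$ when $\eta a\leq b\leq a$. For large $n$, therefore,
\begin{equation}\label{eq:bounds}
N\geq L^{(1-\delta)a}\qquad\text{and}\qquad R(n,b+1)\leq L^{(1+\delta)b}\quad\text{for }\eta a\leq b\leq a.
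\end{equation}

Let $r=\lceil\eta a\rceil\leq 2\eta a$ and $\ell=\lceil(1+4\eta)a\rceil\leq(1+5\eta)a$. Every red $K_r$ in $X$ has fewer than $M=R(n,a-r+1)$ common red neighbours. By \eqref{eq:bounds}, and since $\delta a\leq\eta r$,
\[M/N\leq L^{2\delta a-r}\leq L^{-(1-2\eta)r}.\]

Choose $\ell$ vertices of $X$ independently and uniformly at random, and let $B'$ be the set of vertices of $B$ joined in red to all of them. The expected size of $B'$ is at least $p^\ell\abs{B}$. The expected number of red copies of $K_r$ in $B'$ is at most
\[N^r(M/N)^\ell\leq L^{r((1+\delta)a-(1-2\eta)\ell)}\leq 1,\]
because $(1-2\eta)(1+4\eta)\geq 1+\delta$. Removing one vertex from each such copy leaves a set with no red $K_r$ and no blue $K_n$, and hence with at most $R(n,r)-1$ vertices. Taking expectations, we obtain
\[p^\ell\abs{B}\leq R(n,r)\leq L^{(1+\delta)r}\leq L^{3\eta a}.\]
It follows that $\abs{B}\leq L^{(3\eta+(1-\eps)(1+5\eta))a}\leq L^{(1-12\eta)a}$. Hence $\abs{B}/N\leq L^{-\eta a}\leq n^{-\eta a/2}\leq n^{-C}$, as required.
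\end{proof}

\begin{lemma}\label{lem:scattered}
Fix $0<\eps<1/2$ and $C\geq 2$, and let $n$ be sufficiently large. Put $d=\lceil(C+2)/\eps\rceil$ and $k=\lfloor n^{1/2-\eps}\rfloor+1$. For every $1\leq a<k$ there is a $(k,d)$-scattered $a$-template on exactly
\[N_a=R(n,a+1)-1-\lfloor n^{-C}R(n,a+1)\rfloor\]
vertices.
\end{lemma}

\begin{proof}
Let $X$ be an $a$-template on $N=R(n,a+1)-1\geq n-1$ vertices, and let $p=n^{-1/2}$. For $x\in X$, let $\Gamma(x)$ consist of $x$ and its red neighbours. Call $x$ \emph{light} if it has at most $pN$ red neighbours, in which case $\abs{\Gamma(x)}\leq 2pN$. By Lemma~\ref{lem:sparse}, all but at most $n^{-C-1}N$ vertices are light.

Choose $v_1,\dots,v_k$ in turn, where $v_j$ is a uniformly random light vertex outside $\Gamma(v_1)\cup\dots\cup\Gamma(v_{j-1})$. Since $kp\leq 2n^{-\eps}$, there are always at least $N/2$ choices. Let $D=\Gamma(v_1)\cup\dots\cup\Gamma(v_k)$. The vertices $v_1,\dots,v_k$ form a blue clique joined in blue to all of $X\sm D$, so $X\sm D$ has no blue $K_{n-k}$. A light vertex $x$ lies in $D$ only if some $v_j$ lies in $\Gamma(x)$, which has probability at most $4kp\leq 8n^{-\eps}$.

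Let $D_1,\dots,D_m$ be independent copies of $D$, where $m=m(d)$ does not depend on $n$. A light vertex lies in more than $d$ of them with probability at most $2^m(8n^{-\eps})^d\leq n^{-C-1}$. Fix an outcome in which at most $n^{-C-1}N$ light vertices do so, and delete these together with the vertices that are not light.

We have deleted at most $2n^{-C-1}N\leq n^{-C}R(n,a+1)$ vertices, so at least $N_a$ remain. Keep exactly $N_a$ of them, restrict the sets $D_j$ accordingly, and if necessary turn blue edges red until there is a red $K_a$. None of this creates a blue clique, so the resulting $a$-template is $(k,d)$-scattered.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\leq a\leq n-t_s$, let $X_a$ be the template given by Lemma~\ref{lem:scattered}. Any two of these can be glued, by Lemma~\ref{lem:glue}. Since $R(n,2)=n$ and $C\geq 2$, we have $N_1=n-1$. For $a\geq 2$, inequality \eqref{eq:befs} gives
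\[N_a-N_{a-1}\geq(1-n^{-C})(2n-3)-1\geq n.\]
Every integer less than $(1-n^{-C})R(n,a+1)$ is at most $N_a$, so the hypothesis gives $t_1+\dots+t_i\leq N_{n-t_i}$ for all $i$. The templates therefore accommodate $H$, and $K_n\re H$ by Lemma~\ref{lem:reduction}.

The lower bound on $f(n,t)$ is the case in which every $t_i$ equals $t$. The upper bound is that of \cite{FGLPS}, and follows from Lemma~\ref{lem:fglps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If \eqref{eq:cond} fails, then by Theorem~\ref{thm:asym} some graph $G$ with $G\to K_n$ has a colouring with no red $H$ and no blue $K_n$. Hence $K_n\not\re H$.

Suppose that \eqref{eq:cond} holds, and take $\eps=1/4$ and $C=a+1$. By \eqref{eq:es} we have $n^{-C}R(n,n-t_i+1)<1$ for every $i$. Thus
\[t_1+\dots+t_i\leq R(n,n-t_i+1)-1<(1-n^{-C})R(n,n-t_i+1),\]
and Theorem~\ref{thm:main} gives $K_n\re H$.
\end{proof}

\section{Ramsey equivalence of $K_n$ and $K_n+sK_2$}\label{sec-matching}

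In this section we prove Theorem~\ref{thm:two}. The second obstruction mentioned in the introduction is the complete graph on $R(n,n)$ vertices, with a colouring that goes back to Burr, Erd\H{o}s, and Spencer \cite{BES}.

\begin{lemma}\label{lem:complete}
For $n>t\geq 2$ we have $(2t-1)f(n,t)\leq R(n,n)+1$.
\end{lemma}

\begin{proof}
We may assume that $s=f(n,t)\geq 1$. Take a complete graph on $A\cup B$, where $\abs{A}=(t-1)s-1$ and $\abs{B}=ts-1$. Colour the edges inside $B$ blue and all others red. A blue $K_t$ lies in $B$, and a red $K_t$ has at least $t-1$ vertices in $A$, so there is no monochromatic $sK_t$. Since $K_{R(n,n)}\to sK_t$, we must have $R(n,n)>(2t-1)s-2$.
\end{proof}

We use two classical results. Ne\v{s}et\v{r}il and R\"odl \cite{NR} proved that for all $q$ and $r$ there is a $K_{r+1}$-free graph in which every assignment of $q$ labels to the edges yields a $K_r$ whose edges all have the same label. Cockayne and Lorimer \cite{CL} proved that $K_{3r-1}\to rK_2$. The transfer of the latter result to graphs of large chromatic number, which we repeat below, is due to Bialostocki and Gy\'arf\'as \cite{BG}.

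\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mu=\min\{R(n,n-1)/2,R(n,n)/3\}$. For the upper bound we adapt the construction of \cite{FGLPS} to $t=2$. Put $h=R(n,n-1)+n-1$, and let $W$ be the graph given by the theorem of Ne\v{s}et\v{r}il and R\"odl for $r=n-2$ and $q=2\cdot4^h$. Form $G$ by joining every vertex of $W$ to every vertex of a new clique $A$ of order $h$.

Suppose that $G$ is coloured with no monochromatic $K_n$. The \emph{type} of $w\in W$ is the list of colours of its edges to $A$. Label each edge of $W$ by its colour and the set of types of its two ends, and take a copy $Q$ of $K_{n-2}$ whose edges all have the same label. Then $Q$ is monochromatic, say blue. Since $n-2\geq 3$, all its vertices have the same type.

The vertices of $A$ that are joined to $Q$ in blue span no blue edge, so there are at most $n-1$ of them. The other vertices of $A$ are joined to $Q$ in red, so they span no red $K_{n-1}$ and no blue $K_n$. Hence $h\leq(n-1)+R(n,n-1)-1$, which is false. We conclude that $G\to K_n$.

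On the other hand, colouring the edges inside $A$ red and all others blue gives no blue $K_n$, and gives no red $K_n+sK_2$ if $2s\geq R(n,n-1)$. Thus $f(n,2)<R(n,n-1)/2$. Together with Lemma~\ref{lem:complete}, this shows that $f(n,2)\leq\mu+1$.

For the lower bound, let $s=\lfloor\mu\rfloor-n$, which we may assume is positive. Suppose that $G\to K_n$ and that $G$ is coloured with no monochromatic $K_n+sK_2$.

Assume first that there is no blue $K_n$. Then there is a red $K_n$. Together with a maximal red matching disjoint from it, this gives a set $Z$ of at most $n+2(s-1)<R(n,n-1)$ vertices meeting every red edge. Recolour the edges inside $Z$ with no red $K_{n-1}$ and no blue $K_n$, and colour the edges leaving $Z$ red. There is now no monochromatic $K_n$, a contradiction. The case with no red $K_n$ is symmetric.

We may therefore assume that both colours contain a $K_n$. Partition $G$ into $\chi=\chi(G)$ independent sets. We have $\chi\geq R(n,n)\geq 3(s+n)$, since otherwise a colouring of $K_\chi$ with no monochromatic $K_n$ would induce such a colouring of $G$. By the minimality of $\chi$ we can choose an edge between each two of the sets, and the colours of these edges define a colouring of $K_\chi$. This colouring has a monochromatic $(s+n)K_2$, and hence so does $G$. At most $n$ edges of this matching meet a given $K_n$ of the same colour, so there is a monochromatic $K_n+sK_2$, again a contradiction. Hence $f(n,2)\geq s>\mu-n-1$.
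\end{proof}

\section{Further remarks}

Axenovich, Rollin, and Ueckerdt \cite[Theorem~10]{ARU} showed that if $H_1\se H_2$ and $H_1\re H_2$, then the two graphs are Ramsey equivalent in any larger number of colours. All of the equivalences proved above therefore extend to more colours, although we do not claim that they remain sharp there.

We have proved the formula \eqref{eq:formula} for bounded $n-t$, and its asymptotic form for $n-t\leq n^{1/2-\eps}$. The restriction comes only from the gluing. The sets $D_j$ are unions of more than $n-t$ red neighbourhoods, and our method needs them to occupy a small part of the template. We expect this restriction to be unnecessary.

\begin{conjecture}\label{conj}
If $n$ is sufficiently large and $H$ is as in \eqref{eq:H} with $t_s>n/2$, then $K_n\re H$ if and only if \eqref{eq:cond} holds.
\end{conjecture}

By Theorem~\ref{thm:asym} and Lemma~\ref{lem:reduction}, the conjecture would follow from a positive answer to the next question, which concerns complete graphs only.

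\begin{quest}
For large $n$, can one choose an $a$-template on $R(n,a+1)-1$ vertices for each $a<n/2$, so that any two of them (not necessarily distinct) can be glued?
\end{quest}

For small $t$ the problem is tied to the growth of Ramsey numbers near the diagonal. By Lemma~\ref{lem:complete}, if \eqref{eq:formula} holds even asymptotically for a fixed $t\geq 2$, then
\[R(n,n)\geq\left(2-\frac1t-o(1)\right)R(n,n-t+1).\]
When $t=2$, Theorem~\ref{thm:two} shows that the converse is also true, so the following question is equivalent to the asymptotic form of \eqref{eq:formula} in that case.

\begin{quest}
Is it true that $\liminf_{n\to\infty}R(n,n)/R(n,n-1)\geq 3/2$?
\end{quest}

We know of no proof even that this ratio is bounded away from $1$.

\end{document}
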